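\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumitem}
\usepackage{hyperref}

\title{Amalgamated free products of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\iso}{\cong}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
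\DeclareMathOperator{\ev}{ev}

\begin{document}

\begin{abstract}
We prove that a free product of locally compact groups amalgamated along an arbitrary closed subgroup is Hausdorff and contains its factors as closed subgroups. No countability hypothesis is needed, and the same holds for HNN extensions and for all graphs of locally compact groups. The proof builds a faithful unitary representation by gluing regular representations and by twisting the gluing with a free group. For countably many $\sigma$-compact factors, we prove moreover that the amalgam is a topological subgroup of a unitary group. Two counterexamples show that the amalgam can fail to be Hausdorff when the factors are countable products of connected Lie groups, and when they are locally $k_\omega$-groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Presentation}

Let $A$ be a common closed subgroup of two Hausdorff topological groups $G$ and $H$. Their pushout in the category of topological groups is the abstract amalgam $G*_AH$ equipped with the finest group topology for which the two canonical maps are continuous. The basic problem about this construction is to decide whether it is Hausdorff and whether $G$ and $H$ keep their topologies inside it. It goes back to Graev \cite{Graev}, who solved it for $A=\{1\}$, and it was taken up for nontrivial $A$ by Khan and Morris \cite{KhanMorris} and by Katz and Morris \cite{KatzMorris}.

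The answer is known to be positive when $A$ is central \cite{KhanMorris}, when $A$ is open (\cite{SZ} and \cite[Section~8.B]{CdlH}), and when $G$ and $H$ have two-sided invariant metrics which agree on $A$ \cite{Slutsky}. For $k_\omega$-groups, it is proved in \cite{KatzMorris} for compact $A$, and by Nickolas \cite{Nickolas} for any closed $A$ and countably many factors. The answer is negative in general. Uspenskij \cite{Epi} found a proper closed subgroup $A\subset G$ whose inclusion is an epimorphism of Hausdorff groups, and $G*_AG$ is then not Hausdorff. Nummela \cite{Nummela} had shown that such an epimorphism cannot have a locally compact target.

The purpose of this paper is to solve the problem for locally compact groups. The closest earlier result is the theorem of Nickolas, which covers the $\sigma$-compact ones. To our knowledge, the general case has remained open. It is not a formal consequence of the existence of open $\sigma$-compact subgroups: by Theorem~\ref{ce-kw}, an amalgam of two groups having open $k_\omega$-subgroups can fail to be Hausdorff. Our results for amalgams are gathered in the following statement.

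\begin{thm}\label{main}
(Theorem~\ref{hausdorff} and Theorem~\ref{embedding})
Let $(G_i)_{i\in I}$ be a nonempty family of locally compact groups with a common closed subgroup $A$. Let $\Pi$ be their free product amalgamated along $A$ in the category of topological groups.
\begin{enumerate}[leftmargin=*]
\item The group $\Pi$ has a faithful continuous unitary representation. It is Hausdorff, and each map $G_i\to\Pi$ is an isomorphism onto a closed subgroup.
\item If $I$ is countable and all $G_i$ are $\sigma$-compact, then $\Pi$ is isomorphic as a topological group to a subgroup of the unitary group of a Hilbert space.
\end{enumerate}
\end{thm}

Both assertions are proved for arbitrary graphs of groups, and so in particular for HNN extensions. Theorem~\ref{strata} also determines, with no countability hypothesis, the topology of the set of elements of a given length. The assertions about unitary representations seem to be new even for two connected Lie groups. A related result in the abelian setting is the unitary representability of free abelian topological groups \cite{FreeAb}. We do not know whether the countability hypotheses of the second assertion are necessary.

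When $A$ is not open, $\Pi$ is in general not locally compact and there is no regular representation of $\Pi$ to work with. We make the factors act on one Hilbert space by matching their restrictions to $A$. This is an analogue of the permutational products of B.~H.~Neumann \cite{Neumann}, and it relies on the classical description of the restriction of a regular representation \cite{Herz,TT}. The resulting representation need not be faithful. We therefore modify it so that a free group records, approximately, the cosets visited while a word is being read. For the second assertion, this record is made at infinitely many scales at once, and it is measured with the positive definite functions of Haagerup \cite{Haagerup}.

\subsection*{Outline of the paper}

\begin{itemize}[leftmargin=*]
\item Section~\ref{graphs} fixes the vocabulary of graphs of topological groups and explains how to assemble a unitary representation of the fundamental group.
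\item Section~\ref{restriction} contains a short proof of the classical fact about regular representations which is needed, for groups which are not necessarily $\sigma$-compact.
\item Section~\ref{twisting} introduces the \textit{cuttings} and the twisted representations. Its main result, Proposition~\ref{key}, says that these representations detect the edges and the last coset of a reduced word.
\item Section~\ref{topology} deduces that the fundamental group is Hausdorff and describes its filtration by the length.
\item Section~\ref{measure} replaces the Hilbert spaces by measure spaces in the second countable case.
\item Section~\ref{unitary} uses these measure spaces to embed the fundamental group in a unitary group.
\item Appendix~\ref{prolie} and Appendix~\ref{kw} contain the two counterexamples. They are independent of the rest of the paper.
\end{itemize}

\subsection*{Prerequisites}

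Our references are \cite{Serre} for graphs of groups, \cite{Folland} for locally compact groups, \cite[Appendix~C]{BHV} for positive definite functions and \cite{Kechris} for standard Borel spaces. The following conventions are in force everywhere.

\begin{itemize}[leftmargin=*]
\item Compact and locally compact spaces are Hausdorff. A topological group need not be.
\item Unitary groups carry the strong operator topology, which makes them Hausdorff topological groups. A \textit{representation} is a continuous homomorphism to a unitary group. Inner products are linear in the first variable.
\item The symbol $\iso$ between representations denotes unitary equivalence, and $\kappa\pi$ is the direct sum of $\kappa$ copies of $\pi$ for a cardinal $\kappa$.
\item A locally compact group $G$ is equipped with a left Haar measure $m_G$. Its left regular representation on $L^2(G)$ is $\lambda_G$.
\item $C_c(G)$ is the space of continuous functions with compact support.
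\item An \textit{embedding} is a homomorphism which is a homeomorphism onto its image.
\end{itemize}

\section{Graphs of topological groups}
\label{graphs}

A \textit{graph} consists of a set of vertices, a set of edges, an involution $e\mapsto\bar e$ of the set of edges without fixed points, and a map taking an edge $e$ to a vertex $o(e)$. We write $t(e)=o(\bar e)$. All graphs are nonempty and connected.

\begin{defn}
A {\rm graph of topological groups} is a graph together with
\begin{itemize}[leftmargin=*]
\item a Hausdorff topological group $G_v$ for each vertex $v$,
\item a closed subgroup $A_e$ of $G_{o(e)}$ for each edge $e$,
\item isomorphisms of topological groups $\theta_e:A_{\bar e}\to A_e$ such that $\theta_{\bar e}=\theta_e^{-1}$.
\end{itemize}
\end{defn}

We fix such data, a base vertex $b$ and a maximal subtree $\cT$.

\begin{defn}
The {\rm fundamental group} $\Pi$ is generated by the groups $G_v$ and by the edges, subject to the relations
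\[
\bar e=e^{-1},\qquad eae^{-1}=\theta_e(a)\hbox{ for }a\in A_{\bar e},\qquad e=1\hbox{ for }e\in\cT.
\]
It is equipped with the finest group topology for which all the maps $G_v\to\Pi$ are continuous.
\end{defn}

A homomorphism from $\Pi$ to a topological group is therefore continuous as soon as its composites with the maps $G_v\to \Pi$ are continuous. These maps are omitted from the notation.

\begin{exa}
Take a star whose central vertex carries $A$ and whose other vertices carry the groups $G_i$, all edge groups being $A$. Then $\Pi$ is the amalgam of Theorem~\ref{main}. A graph with one vertex and one pair of edges gives an HNN extension.
\end{exa}

\begin{defn}
A {\rm word} of length $n\geq0$ from $v$ to $v'$ is a tuple
\[
w=(g_0,e_1,g_1,\dots,e_n,g_n)
\]
where $e_1,\dots,e_n$ is a path with successive vertices $v=v_0,v_1,\dots,v_n=v'$ and where $g_i\in G_{v_i}$. Its {\rm value} is $[w]=g_0e_1g_1\cdots e_ng_n\in\Pi$. An index $1\leq i<n$ is a {\rm backtrack} if $e_{i+1}=\bar e_i$. The word is {\rm reduced} if $g_i\notin A_{\bar e_i}$ for every backtrack $i$.
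\end{defn}

\begin{nota}
The words of length $n$ from $v$ to $v'$ form a topological space $\cW_n(v,v')$, namely the disjoint sum over all paths of the products $G_{v_0}\times\dots\times G_{v_n}$. The reduced ones form a subspace $\cR_n(v,v')$. The set of values of the words of length at most $n$ from $v$ to $v'$ is denoted by $\Pi_n(v,v')$, with $\Pi_{-1}(v,v')=\varnothing$.
\end{nota}

The map $w\mapsto[w]$ is continuous. The subspace $\cR_n(v,v')$ is open because the groups $A_e$ are closed.

\begin{prop}\label{shortest}
Let $v,v'$ be two vertices. Every element of $\Pi$ is the value of a word from $v$ to $v'$, and a shortest such word is reduced.
\end{prop}

\begin{proof}
Each generator is the value of some word. Any two vertices are joined by a word of value $1$, obtained from a path of $\cT$. The first assertion follows by concatenation. If $i$ is a backtrack with $g_i\in A_{\bar e_i}$, then replacing $(g_{i-1},e_i,g_i,e_{i+1},g_{i+1})$ by $g_{i-1}\theta_{e_i}(g_i)g_{i+1}$ shortens the word and does not change its value.
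\end{proof}

\begin{defn}
A {\rm unitary system} consists of a representation $\rho_v$ of $G_v$ on a Hilbert space $\cK_v$ for each vertex $v$, and of a unitary operator $U_e:\cK_{t(e)}\to\cK_{o(e)}$ for each edge $e$, such that
\[
U_{\bar e}=U_e^{-1},\qquad U_e\rho_{t(e)}(a)=\rho_{o(e)}(\theta_e(a))U_e\hbox{ for }a\in A_{\bar e}.
\]
For a word $w$ from $v$ to $v'$, we then write
\[
U(w)=\rho_{v_0}(g_0)U_{e_1}\rho_{v_1}(g_1)\cdots U_{e_n}\rho_{v_n}(g_n):\cK_{v'}\longrightarrow\cK_v.
\]
\end{defn}

\begin{prop}\label{assemble}
Given a unitary system, there exist a representation $\rho$ of $\Pi$ on $\cK_b$ and unitary operators $J_v:\cK_v\to\cK_b$ with $J_b=1$ such that
\[
U(w)=J_v^{-1}\rho([w])J_{v'}
\]
for every word $w$ from $v$ to $v'$. In particular, the restriction of $\rho$ to $G_v$ is equivalent to $\rho_v$.
\end{prop}

\begin{proof}
Let $J_v=U_{e_1}\cdots U_{e_k}$ where $e_1,\dots,e_k$ is the geodesic of $\cT$ from $b$ to $v$. Then $J_{t(e)}=J_{o(e)}U_e$ for every edge $e$ of $\cT$. Put
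\[
\rho(g)=J_v\rho_v(g)J_v^{-1}\hbox{ for }g\in G_v,\qquad\rho(e)=J_{o(e)}U_eJ_{t(e)}^{-1}.
\]
The three defining relations of $\Pi$ are satisfied. The homomorphism $\rho$ is continuous on each $G_v$, hence on $\Pi$. In the product computing $\rho([w])$, the inner operators $J_{v_i}$ cancel in pairs, which gives the formula.
\end{proof}

\section{Restriction of the regular representation}
\label{restriction}

In this section, $A$ is a closed subgroup of a locally compact group $G$. Theorem~\ref{quasi} is classical (cf. \cite{Herz,TT}). A proof is included because we need it without any countability hypothesis.

\begin{lem}\label{separating}
Let $\pi$ and $\sigma$ be two representations of the same group. Suppose that no nonzero vector is killed by all bounded intertwiners from $\pi$ to $\sigma$. Let $\kappa\geq\dim\pi$ be an infinite cardinal. Then $\kappa\pi$ is equivalent to a subrepresentation of $\kappa\sigma$.
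\end{lem}

\begin{proof}
Choose a maximal family of mutually orthogonal nonzero subrepresentations of $\pi$, each of them equivalent to a subrepresentation of $\sigma$. If the orthogonal complement of their sum were nonzero, then some intertwiner would have a nonzero restriction to it. The polar decomposition of this restriction would provide one more member of the family. Thus $\pi$ is the sum of the family, which has at most $\kappa$ members. We conclude using $\kappa\cdot\kappa=\kappa$.
\end{proof}

\begin{lem}\label{coefficient}
For $f\in C_c(G)$, the formula
\[
(S_f\xi)(a)=\langle\xi,\lambda_G(a)f\rangle
\]
defines a bounded intertwiner $S_f:L^2(G)\to L^2(A)$ from $\lambda_G|_A$ to $\lambda_A$. No nonzero vector is killed by all the $S_f$, and no nonzero vector is killed by all the $S_f^*$.
\end{lem}

\begin{proof}
Let $K$ be the support of $f$. The function
\[
x\mapsto\int_A|f(a^{-1}x)|\,dm_A(a)
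\]
on $G$ is invariant under left translation by $A$ and vanishes outside $AK$. On $K$, and therefore everywhere, it is bounded by $c=\|f\|_\infty\, m_A(A\cap KK^{-1})$. For $\xi\in C_c(G)$, we have
\[
\int_A|(S_f\xi)(a)|^2\,dm_A(a)\leq\|f\|_1\int_A\int_G|\xi(x)|^2|f(a^{-1}x)|\,dm_G(x)\,dm_A(a)\leq c\,\|f\|_1\|\xi\|_2^2,
\]
the first inequality by Cauchy--Schwarz and the second one by Fubini for continuous functions with compact support. So $S_f$ extends to a bounded operator. The extension is given by the same formula, because convergence in $L^2(G)$ implies uniform convergence of the right-hand side. The formula shows that $S_f$ is an intertwiner.

If $S_f\xi=0$, then the continuous function $a\mapsto\langle\xi,\lambda_G(a)f\rangle$ vanishes at $1$. If this holds for all $f$, then $\xi=0$.

It remains to prove that the closed linear span $\cM$ of the ranges of the $S_f$ is $L^2(A)$. It is invariant under $\lambda_A$. Take $f\geq0$ nonzero with support $K$. Then $S_ff$ is continuous, nonnegative, invariant under inversion, positive at $1$ and supported in $A\cap KK^{-1}$. After normalization, and as $K$ shrinks to $1$, these functions form an approximate identity $(u_j)$ of $A$ contained in $\cM$. For $h\in C_c(A)$, the functions
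\[
h*u_j=\int_Ah(a)\lambda_A(a)u_j\,dm_A(a)
\]
belong to $\cM$ and converge to $h$ in $L^2(A)$. Hence $\cM=L^2(A)$.
\end{proof}

\begin{thm}\label{quasi}
Let $\kappa$ be an infinite cardinal which is at least the dimension of $L^2(G)$ and the dimension of $L^2(A)$. Then $\kappa\lambda_G|_A\iso\kappa\lambda_A$.
\end{thm}

\begin{proof}
By Lemma~\ref{separating} and Lemma~\ref{coefficient}, each of the two representations is equivalent to a subrepresentation of the other one. Two projections of a von Neumann algebra, each equivalent to a subprojection of the other one, are equivalent \cite[Proposition~V.1.3]{Takesaki}. It suffices to apply this fact to the commutant of the direct sum of the two representations.
\end{proof}

\section{Twisting by a free group}
\label{twisting}

From now on and until the appendices, all the groups $G_v$ are locally compact. Fix an infinite cardinal $\kappa$ which is at least the dimension of all the spaces $L^2(G_v)$ and $L^2(A_e)$.

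\begin{nota}
Let $\pi_v=\kappa\lambda_{G_v}$, acting on $\cH_v=L^2(G_v)\ot\ell^2(\kappa)$. The subscript of $\pi_v$ is dropped when it is clear from the argument. For a Borel subset $C$ of $G_v$, let $P_C$ be the projection of $\cH_v$ given by the multiplication by the indicator function of $C$.
\end{nota}

We have
\[
P_CP_D=P_{C\cap D},\qquad\pi(g)P_C=P_{gC}\,\pi(g).
\]
By Theorem~\ref{quasi}, the representations $\pi_{t(e)}|_{A_{\bar e}}$ and $\pi_{o(e)}\theta_e$ of $A_{\bar e}$ are both equivalent to $\kappa\lambda_{A_{\bar e}}$. Choose a unitary intertwiner for one edge of each pair $\{e,\bar e\}$, and take its inverse for the other edge. We obtain unitary operators
\[
I_e:\cH_{t(e)}\longrightarrow\cH_{o(e)}
\]
which form a unitary system together with the $\pi_v$. They are fixed once and for all.

\begin{defn}
A {\rm cutting} $\cP$ assigns to each edge $e$ a finite partition $\cP_e$ of $G_{o(e)}$ into Borel sets which are invariant under left translation by $A_e$.
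\end{defn}

Let $\cP$ be a cutting. Let $\Gamma$ be the discrete free group on the symbols $s_{e,C}$, where $e$ is an edge and $C\in\cP_e$. Denote by $(\delta_\gamma)_{\gamma\in\Gamma}$ the canonical basis of $\ell^2(\Gamma)$. Put
\[
\cK_v=\cH_v\ot\ell^2(\Gamma),\qquad\rho_v=\pi_v\ot1,\qquad M_e=\sum_{C\in\cP_e}P_C\ot\lambda_\Gamma(s_{e,C}).
\]
The operator $M_e$ on $\cK_{o(e)}$ is unitary because $\cP_e$ is a partition. It commutes with $\rho_{o(e)}(A_e)$ because the members of $\cP_e$ are invariant. Consequently, the operators
\[
U_e=M_e\,(I_e\ot1)\,M_{\bar e}^{-1}
\]
form a unitary system together with the $\rho_v$.

\begin{nota}
The representation of $\Pi$ associated with this unitary system by Proposition~\ref{assemble} is denoted by $\rho_\cP$.
\end{nota}

Let $w$ be a word of length $n\geq1$. Expanding the product defining $U(w)$ gives the finite sum
\begin{equation}\label{expansion}
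U(w)=\sum_{(C,D)}X_w(C,D)\ot\lambda_\Gamma\big(\gamma_w(C,D)\big)
\end{equation}
over all choices of $C_i\in\cP_{e_i}$ and $D_i\in\cP_{\bar e_i}$ for $1\leq i\leq n$, where
\[
\begin{aligned}
X_w(C,D)&=\pi(g_0)\,P_{C_1}I_{e_1}P_{D_1}\,\pi(g_1)\cdots\pi(g_{n-1})\,P_{C_n}I_{e_n}P_{D_n}\,\pi(g_n),\\
\gamma_w(C,D)&=s_{e_1,C_1}^{\vphantom{-1}}s_{\bar e_1,D_1}^{-1}\cdots s_{e_n,C_n}^{\vphantom{-1}}s_{\bar e_n,D_n}^{-1}.
\end{aligned}
\]

\begin{defn}
The choice $(C,D)$ is {\rm admissible} if $D_i\neq C_{i+1}$ for every backtrack $i$ of $w$.
\end{defn}

Since $e_i\neq\bar e_i$, a choice is admissible if and only if the displayed expression of $\gamma_w(C,D)$ is freely reduced. The next lemma is used to make the other choices negligible.

\begin{lem}\label{separation}
Let $A$ be a closed subgroup of a topological group $G$, let $g\in G\setminus A$ and let $K\subset G$ be compact. There exists a finite family of open subsets of $G$, invariant under left translation by $A$, such that for every $x\in K$ one of them contains $x$ and does not contain $gx$.
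\end{lem}

\begin{proof}
Since $A$ is closed, there is an open neighborhood $N$ of $1$ with $gNN^{-1}\cap A=\varnothing$. Cover $K$ by finitely many sets $Nx_j$. If $x\in Nx_j$, then $x\in ANx_j$ and $gx\notin ANx_j$. The sets $ANx_j$ form the required family.
\end{proof}

\begin{prop}\label{key}
Let $w=(g_0,e_1,\dots,e_n,g_n)$ be a reduced word of length $n\geq1$ from $v$ to $v'$. Let $N$ be a neighborhood of $1$ in $G_{v'}$. There exist a cutting $\cP$ and a subset $\Omega$ of $\Pi$ containing $[w]$ such that:
\begin{enumerate}[leftmargin=*]
\item $\Omega$ is the inverse image by $\rho_\cP$ of an open subset of the unitary group.
\item Let $w'$ be a word from $v$ to $v'$ of length at most $n$ with $[w']\in\Omega$. Then $w'$ has length $n$, its edges are $e_1,\dots,e_n$, and its last letter $g'_n$ belongs to $A_{\bar e_n}g_nN$.
\end{enumerate}
\end{prop}

\begin{proof}
There are four steps.

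$\bullet$ \underline{\textit{The vectors}}. Choose a compact neighborhood $K$ of $1$ in $G_{v'}$ with $KK^{-1}\subset N$, and a unit vector $\xi\in\cH_{v'}$ with $P_K\xi=\xi$. Define unit vectors $\xi_i\in\cH_{v_i}$ by
\[
\xi_n=\xi,\qquad\xi_{i-1}=I_{e_i}\pi(g_i)\xi_i\hbox{ for }1\leq i\leq n.
\]
They do not depend on a cutting. For each backtrack $i$, choose a compact subset $K_i$ of $G_{v_i}$ such that
\[
\|\xi_i-P_{K_i}\xi_i\|\leq2^{-n}.
\]

$\bullet$ \underline{\textit{The cutting}}. For each backtrack $i$, we have $g_i\notin A_{\bar e_i}$ because $w$ is reduced. Attach to the edge $\bar e_i$ the family given by Lemma~\ref{separation} for $A_{\bar e_i}$, $g_i$ and $K_i$. Attach also to the edge $\bar e_n$ the closed set
\[
Z=A_{\bar e_n}g_nK.
\]
For each edge $e$, let $\cP_e$ be the partition of $G_{o(e)}$ generated by the finitely many sets attached to $e$. This defines a cutting. For a backtrack $i$, put
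\[
\Delta_i=\sum_{C\in\cP_{\bar e_i}}P_C\,\pi(g_i)\,P_C,
\]
and put $\Delta_i=0$ for the other indices $1\leq i<n$. These operators have norm at most $1$. For a backtrack $i$ and $x\in K_i$, the points $x$ and $g_ix$ lie in distinct members of $\cP_{\bar e_i}$. Hence
\[
\Delta_iP_{K_i}=\sum_{C\in\cP_{\bar e_i}}\pi(g_i)\,P_{g_i^{-1}C\cap C\cap K_i}=0.
\]
We obtain $\|\Delta_i\xi_i\|\leq2^{-n}$ for all $1\leq i<n$.

$\bullet$ \underline{\textit{A nonzero admissible term}}. Let $Y_i=\pi(g_i)-\Delta_i$. It is the sum of the operators $P_{D_i}\pi(g_i)P_{C_{i+1}}$ over the pairs $(D_i,C_{i+1})$ allowed in an admissible choice. There is no constraint on $C_1$ and $D_n$. Thus
\[
\sum_{(C,D)\text{ admissible}}X_w(C,D)\xi=\pi(g_0)I_{e_1}Y_1I_{e_2}\cdots Y_{n-1}I_{e_n}\pi(g_n)\xi=\pi(g_0)\eta_0,
\]
where $\eta_{n-1}=\xi_{n-1}$ and $\eta_{i-1}=I_{e_i}Y_i\eta_i$ for $1\leq i<n$. We have
\[
\|\eta_{i-1}-\xi_{i-1}\|=\|Y_i(\eta_i-\xi_i)-\Delta_i\xi_i\|\leq2\|\eta_i-\xi_i\|+2^{-n},
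\]
the equality because $I_{e_i}$ is unitary, and the inequality by the previous step and because $\|Y_i\|\leq2$. It follows that $\|\eta_0-\xi_0\|\leq(2^{n-1}-1)2^{-n}<1$, and so $\eta_0\neq0$. Therefore there is an admissible choice $(C,D)$ with
\[
X_w(C,D)\xi\neq0.
\]
We fix it and we put $\gamma=\gamma_w(C,D)$. The vector $P_{D_n}\pi(g_n)\xi=P_{D_n\cap g_nK}\,\pi(g_n)\xi$ is nonzero. So $D_n$ meets $g_nK\subset Z$. Since $Z$ is a union of members of $\cP_{\bar e_n}$, we deduce that $D_n\subset Z$.

$\bullet$ \underline{\textit{The open set}}. Let $\Omega$ be the set of $z\in\Pi$ such that the vector
\[
J_v^{-1}\rho_\cP(z)J_{v'}(\xi\ot\delta_1)
\]
has a nonzero component in $\cH_v\ot\delta_\gamma$. It satisfies (1). For a word $w'$ from $v$ to $v'$ and $z=[w']$, this vector is $U(w')(\xi\ot\delta_1)$ by Proposition~\ref{assemble}.

Suppose that $w'$ has length at most $n$. The element $\gamma$ has length $2n$ in the free group $\Gamma$. So a product of at most $2n$ generators and inverses of generators is equal to $\gamma$ only if it is its reduced expression. By \eqref{expansion}, the component in question is therefore zero unless $w'$ has length $n$ and edges $e_1,\dots,e_n$. In the latter case it is $X_{w'}(C,D)\xi\ot\delta_\gamma$. For $w'=w$, this proves that $[w]\in\Omega$. In general, if $[w']\in\Omega$, then $P_{D_n}\pi(g'_n)\xi\neq0$. Thus $g'_nK$ meets $D_n\subset Z$, and
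\[
g'_n\in A_{\bar e_n}g_nKK^{-1}\subset A_{\bar e_n}g_nN.\qedhere
\]
\end{proof}

\section{The topology of the fundamental group}
\label{topology}

\begin{thm}\label{hausdorff}
The fundamental group $\Pi$ of a graph of locally compact groups has a faithful representation whose restriction to each $G_v$ is a multiple of $\lambda_{G_v}$. The group $\Pi$ is Hausdorff, and each map $G_v\to\Pi$ is an embedding with closed image.
\end{thm}

\begin{proof}
Let $\rho$ be the direct sum of the representations $\rho_\cP$ over the set of all cuttings. Its restriction to $G_v$ is a nonzero multiple of $\lambda_{G_v}$. If $\xi\in L^2(G_v)$ is a unit vector supported in a compact neighborhood $K$ of $1$, then $\langle\lambda_{G_v}(g)\xi,\xi\rangle\neq0$ implies $g\in KK^{-1}$. So this restriction is an embedding. It factors continuously through $\Pi$, and therefore $G_v\to\Pi$ is an embedding as well.

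Let $z\neq1$ be an element of $\Pi$, and let $w$ be a shortest word from $b$ to $b$ with value $z$. If its length is $0$, then $z\in G_b$ and $\rho(z)\neq1$. Otherwise we can apply Proposition~\ref{key} to $w$, thanks to Proposition~\ref{shortest}. The set $\Omega$ contains $z$. It does not contain $1$, which is the value of a word of length $0$. Since it is an inverse image by $\rho_\cP$, we obtain $\rho_\cP(z)\neq1$.

Thus $\rho$ is faithful and $\Pi$ is Hausdorff. Finally, a locally compact subgroup of a Hausdorff group is closed.
\end{proof}

\begin{cor}
If the graph is countable and all the groups $G_v$ are second countable, then the representation of Theorem~\ref{hausdorff} can be chosen on a separable Hilbert space.
\end{cor}

\begin{proof}
We can take $\kappa=\aleph_0$, and then each $\rho_\cP$ acts on a separable space. The space $\Pi\setminus\{1\}$ is a continuous image of a subspace of the second countable space $\bigsqcup_n\cW_n(b,b)$. So it is Lindel\"of, and it is covered by countably many of the open sets $\Pi\setminus\ker\rho_\cP$.
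\end{proof}

The part of Proposition~\ref{key} about the last letter gives much more than the separation of points.

\begin{thm}\label{strata}
Consider a graph of locally compact groups, two vertices $v,v'$ and $n\geq0$. The set $\Pi_n(v,v')$ is closed in $\Pi$. The map
\[
\cR_n(v,v')\longrightarrow\Pi_n(v,v'),\qquad w\mapsto[w]
\]
is continuous and open, with image $\Pi_n(v,v')\setminus\Pi_{n-1}(v,v')$. In particular, this image is locally compact.
\end{thm}

\begin{proof}
Let $z\notin\Pi_n(v,v')$. A shortest word from $v$ to $v'$ with value $z$ is reduced and has length greater than $n$. Proposition~\ref{key} gives an open neighborhood of $z$ disjoint from $\Pi_n(v,v')$, which is therefore closed. The same proposition shows that a reduced word is a shortest one among the words with the same extremities and the same value. Together with Proposition~\ref{shortest}, this identifies the image.

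We prove that the map is open by induction on $n$, for all pairs of vertices. The case $n=0$ is contained in Theorem~\ref{hausdorff}. Let $n\geq1$ and $w\in\cR_n(v,v')$. Let $O=O_0\times\dots\times O_n$ be an open neighborhood of $w$ in $\cR_n(v,v')$, made of words having the same edges as $w$. The set $O^-=O_0\times\dots\times O_{n-1}$ is an open neighborhood of $w^-=(g_0,e_1,\dots,e_{n-1},g_{n-1})$ in $\cR_{n-1}(v,v_{n-1})$. By the induction hypothesis, there is an open subset $\Omega^-$ of $\Pi$ such that
\[
[w^-]\in\Omega^-\cap\Pi_{n-1}(v,v_{n-1})\subset[O^-].
\]
We have $[w]g_n^{-1}e_n^{-1}=[w^-]$. So there are a neighborhood $\Omega'$ of $[w]$ in $\Pi$ and a neighborhood $N$ of $1$ in $G_{v'}$ such that $g_nN\subset O_n$ and
\[
zg^{-1}e_n^{-1}\in\Omega^-\hbox{ for all }z\in\Omega'\hbox{ and }g\in g_nN.
\]
Let $\Omega$ be given by Proposition~\ref{key} for $w$ and $N$. Let $z\in\Omega\cap\Omega'\cap\Pi_n(v,v')$. Then $z=g'_0e_1\cdots g'_{n-1}e_nag$ with $g'_i\in G_{v_i}$, $a\in A_{\bar e_n}$ and $g\in g_nN$. The element
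\[
zg^{-1}e_n^{-1}=g'_0e_1\cdots e_{n-1}\big(g'_{n-1}\theta_{e_n}(a)\big)
\]
belongs to $\Omega^-\cap\Pi_{n-1}(v,v_{n-1})$, hence to $[O^-]$. Since $g\in O_n$, we obtain $z\in[O]$. Thus $[O]$ is a neighborhood of $[w]$ in $\Pi_n(v,v')$.
\end{proof}

\section{From Hilbert spaces to measure spaces}
\label{measure}

Theorem~\ref{strata} deals with words of bounded length. To recover the whole topology of $\Pi$, a single vector must control words of all lengths. For this we need intertwiners which come from maps between measure spaces. In this section, the graph is countable and all the groups $G_v$ are second countable.

\begin{lem}\label{spatial}
Let $A$ be a closed subgroup of a second countable locally compact group $G$. Equip $\R$ with the Lebesgue measure. There exists a measure-preserving Borel isomorphism $G\times\R\to A\times\R$ which is equivariant for the left translations by $A$ on the first factors.
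\end{lem}

\begin{proof}
By \cite[Theorem~12.17]{Kechris}, there is a Borel subset $S$ of $G$ meeting each coset $Ax$ exactly once. The multiplication $A\times S\to G$ is a Borel bijection between standard Borel spaces, hence a Borel isomorphism. Fix a compact neighborhood $B_0$ of $1$ in $A$ and put $\nu(F)=m_G(B_0F)/m_A(B_0)$. This is a $\sigma$-finite Borel measure on $S$. If $F\subset S$ is Borel and relatively compact in $G$, then $B\mapsto m_G(BF)$ is a left invariant measure on $A$ which is finite on compact sets. It is therefore equal to $\nu(F)m_A$. So $m_G$ corresponds to $m_A\times\nu$, and $\nu\neq0$.

The standard Borel space $S\times\R$ carries an infinite, $\sigma$-finite and atomless measure. It can be cut into countably many Borel sets of measure $1$. All standard Borel spaces with an atomless probability measure are isomorphic \cite[Theorem~17.41]{Kechris}. Hence $S\times\R$ is isomorphic to $\R$, and the lemma follows.
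\end{proof}

\begin{nota}
Let $X_v=G_v\times\R$, with the product measure and with the action of $G_v$ by left translation on the first factor. The projection $X_v\to G_v$ is denoted by $\alpha$.
\end{nota}

Applying Lemma~\ref{spatial} at both ends of one edge of each pair $\{e,\bar e\}$, with Haar measures on $A_e$ and $A_{\bar e}$ which correspond under $\theta_e$, we obtain measure-preserving Borel isomorphisms $\phi_e:X_{t(e)}\to X_{o(e)}$ such that
\[
\phi_{\bar e}=\phi_e^{-1},\qquad\phi_e(ay)=\theta_e(a)\phi_e(y)\hbox{ for }a\in A_{\bar e}.
\]

\begin{nota}
For an edge $e$, let $\tau_e:X_{t(e)}\to\Pi$ be the map
\[
\tau_e(y)=\alpha(\phi_e(y))^{-1}\,e\,\alpha(y).
\]
\end{nota}

It is a Borel map, being a Borel map to $G_{o(e)}\times G_{t(e)}$ followed by a continuous map. The relations $eae^{-1}=\theta_e(a)$ and $\bar e=e^{-1}$ give
\begin{equation}\label{tau}
\tau_e(ay)=\tau_e(y)\hbox{ for }a\in A_{\bar e},\qquad\tau_{\bar e}(\phi_e(y))=\tau_e(y)^{-1}.
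\end{equation}

\begin{defn}
Let $w=(g_0,e_1,\dots,e_n,g_n)$ be a word from $b$ to $b$, and let $x\in X_b$. The {\rm trajectory} of $x$ along $w$ is the sequence of points $y_i\in X_{v_i}$ defined by
\[
y_n=g_nx,\qquad y_{i-1}=g_{i-1}\phi_{e_i}(y_i)\hbox{ for }1\leq i\leq n.
\]
We write $w\cdot x=y_0$.
\end{defn}

The map $x\mapsto w\cdot x$ is a measure-preserving Borel automorphism of $X_b$. The value of a word can be read from any one of its trajectories:

\begin{prop}\label{decode}
In this situation,
\[
[w]=\alpha(w\cdot x)\,\tau_{e_1}(y_1)\cdots\tau_{e_n}(y_n)\,\alpha(x)^{-1}.
\]
\end{prop}

\begin{proof}
Since $\alpha$ is equivariant, we have $\alpha(y_{i-1})\alpha(\phi_{e_i}(y_i))^{-1}=g_{i-1}$ and $\alpha(y_n)\alpha(x)^{-1}=g_n$. It remains to substitute the definition of the $\tau_{e_i}$ in the right-hand side.
\end{proof}

\section{The embedding in a unitary group}
\label{unitary}

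\begin{lem}\label{uniform}
Let $L$ be a compact subset of a topological group, $V$ a neighborhood of $1$ and $R\geq1$. There exists a neighborhood $N$ of $1$ such that
\[
\big(z_1^{\epsilon_1}\cdots z_r^{\epsilon_r}\big)^{-1}\big({z'_1}^{\epsilon_1}\cdots{z'_r}^{\epsilon_r}\big)\in V
\]
for all $r\leq R$, all signs $\epsilon_j$, all $z_j\in L$ and all $z'_j\in z_jN$.
\end{lem}

\begin{proof}
There are finitely many choices of $r$ and of the signs. For each of them, write $z'_j=z_jh_j$. The expression is a continuous function of $(z_j)$ and $(h_j)$ which is equal to $1$ on the compact set $L^r\times\{1\}^r$. We conclude by the tube lemma.
\end{proof}

\begin{prop}\label{one-vector}
Suppose that the graph is countable and that all the groups $G_v$ are second countable. For every neighborhood $O$ of $1$ in $\Pi$, there exist a representation $\rho$ of $\Pi$ and a unit vector $f$ such that
\[
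\big\{z\in\Pi\mid|\langle\rho(z)f,f\rangle|>1/2\big\}\subset O.
\]
\end{prop}

\begin{proof}
Choose a symmetric neighborhood $V$ of $1$ with $V^3\subset O$, and neighborhoods $V_m$ of $1$ for $m\geq0$ with $V_0^2\subset V$ and $V_{m+1}^2\subset V_m$. Then
\[
V_0V_1\cdots V_M\subset V\hbox{ for all }M\geq0.
\]

$\bullet$ \underline{\textit{The partitions}}. The group $\Pi$ is Hausdorff by Theorem~\ref{hausdorff}. It is $\sigma$-compact, being a continuous image of $\bigsqcup_n\cW_n(b,b)$. Write it as the union of compact sets $\varnothing=L_0\subset L_1\subset L_2\subset\cdots$. Let $R_m=2^{m+1}$, and let $N_m$ be given by Lemma~\ref{uniform} for $L_{R_m}$, $V_m$ and $R_m$. Each $L_k$ is covered by finitely many left translates of any nonempty open set. So we can choose countable partitions $\cQ_m$ of $\Pi$ into nonempty Borel sets, for $m\geq 0$, such that
\begin{itemize}[leftmargin=*]
\item each member of $\cQ_0$ is contained in some $L_k\setminus L_{k-1}$,
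\item $\cQ_{m+1}$ refines $\cQ_m$,
\item $Q^{-1}Q\subset N_m$ for all $Q\in\cQ_m$.
\end{itemize}
The \textit{weight} of $Q\in\cQ_m$ is the integer $k\geq1$ such that $Q\subset L_k\setminus L_{k-1}$. Denote by $Q_m(z)$ the member of $\cQ_m$ containing $z$.

$\bullet$ \underline{\textit{The free groups}}. Let $\Gamma_m$ be the free group on the set $\cQ_m$. For $\gamma\in\Gamma_m$, let $|\gamma|$ be the sum of the weights of the letters of its reduced expression. Let $p_m:\Gamma_{m+1}\to\Gamma_m$ be the homomorphism taking a member of $\cQ_{m+1}$ to the member of $\cQ_m$ which contains it. Choose a point in each member of $\cQ_m$. This defines a homomorphism $\ev_m:\Gamma_m\to\Pi$. If $\gamma\in\Gamma_{m+1}$ satisfies $|\gamma|\leq R_m$, then it has at most $R_m$ letters, all of weight at most $R_m$. The choice of $N_m$ therefore gives
\begin{equation}\label{step}
\ev_m(p_m(\gamma))^{-1}\ev_{m+1}(\gamma)\in V_m\quad\hbox{ whenever }|\gamma|\leq R_m.
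\end{equation}

$\bullet$ \underline{\textit{The positive definite function}}. Let $\Gamma_\infty$ be the subgroup of $\prod_m\Gamma_m$ consisting of the sequences $\gamma=(\gamma_m)$ such that
\[
\|\gamma\|=\sum_{m\geq0}2^{-m}|\gamma_m|<\infty.
\]
It is regarded as a discrete group. We follow the argument of \cite{Haagerup}. Give each edge of the Cayley tree of $\Gamma_m$ a mass equal to $2^{-m}$ times the weight of its label. Let $\beta(\gamma)$ be the indicator function of the set of edges lying on the geodesics from $1$ to $\gamma_m$, for all $m$. It belongs to the real $L^2$-space of the disjoint union of these sets of edges, and
\[
\|\gamma^{-1}\gamma'\|=\|\beta(\gamma)-\beta(\gamma')\|_2^2.
\]
The kernel $\exp(-\|\xi-\xi'\|^2)$ on a real Hilbert space is positive definite by Schoenberg's theorem. So $\gamma\mapsto\exp(-\|\gamma\|)$ is a positive definite function. The GNS construction \cite[Appendix~C]{BHV} provides a representation $\sigma$ of $\Gamma_\infty$ on a Hilbert space $\cL$ and a cyclic unit vector $\zeta$ with
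\[
\langle\sigma(\gamma)\zeta,\zeta\rangle=\exp(-\|\gamma\|).
\]
The vector $\sigma(\gamma)\zeta$ is the limit of the vectors obtained by truncating the sequence $\gamma$. Since there are countably many finitely supported sequences, $\cL$ is separable.

$\bullet$ \underline{\textit{The unitary system}}. Choose signs $\epsilon(e)$ with $\epsilon(\bar e)=-\epsilon(e)$. For $y\in X_{t(e)}$, put
\[
s_m(e,y)=Q_m\big(\tau_e(y)^{\epsilon(e)}\big)^{\epsilon(e)}\in\Gamma_m.
\]
This is a generator of $\Gamma_m$ or the inverse of a generator, and its weight does not depend on $m$. So $s(e,y)=(s_m(e,y))_{m}$ belongs to $\Gamma_\infty$. By \eqref{tau}, we have
\begin{equation}\label{s}
s(e,ay)=s(e,y)\hbox{ for }a\in A_{\bar e},\qquad s(\bar e,\phi_e(y))=s(e,y)^{-1}.
\end{equation}
Each $s_m(e,-)$ is a Borel map to a countable set. Hence the functions
\[
y\mapsto\big\langle\sigma(s(e,y))\sigma(\gamma)\zeta,\sigma(\gamma')\zeta\big\rangle=\exp\big(-\|\gamma'^{-1}s(e,y)\gamma\|\big)
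\]
are Borel, and $y\mapsto\sigma(s(e,y))$ is a measurable field of unitary operators on $\cL$. Let $\cK_v=L^2(X_v;\cL)$, and define
\[
(\rho_v(g)h)(gy)=h(y),\qquad(U_eh)(\phi_e(y))=\sigma(s(e,y))\,h(y).
\]
Each $\rho_v$ is a multiple of $\lambda_{G_v}$. Each $U_e$ is unitary because $\phi_e$ preserves the measure. By \eqref{s} and by the properties of the $\phi_e$, these data form a unitary system. Let $\rho$ be the representation of $\Pi$ given by Proposition~\ref{assemble}. For a word $w$ from $b$ to $b$, we obtain
\[
(\rho([w])h)(w\cdot x)=\sigma(c(w,x))\,h(x),\qquad c(w,x)=s(e_1,y_1)\cdots s(e_n,y_n),
\]
where $(y_i)$ is the trajectory of $x$ along $w$.

$\bullet$ \underline{\textit{The vector}}. Choose a compact neighborhood $K$ of $1$ in $G_b$ with $K\subset V$. Let $B=K\times[0,1]\subset X_b$. Let $f$ be the function equal to $m_{G_b}(K)^{-1/2}\zeta$ on $B$ and to $0$ elsewhere. It is a unit vector, and
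\[
\langle\rho([w])f,f\rangle=\frac1{m_{G_b}(K)}\int_{\{x\in B\mid w\cdot x\in B\}}\exp(-\|c(w,x)\|)\,dx.
\]
Suppose that this number is greater than $1/2$. Since $\exp(-1)<1/2$, there exists a point $x$ such that
\[
x\in B,\qquad w\cdot x\in B,\qquad\|c(w,x)\|<1.
\]
We must prove that $[w]\in O$.

$\bullet$ \underline{\textit{The telescoping product}}. Write $c(w,x)=(c_m)_{m\geq0}$. We have $p_m(c_{m+1})=c_m$ and $|c_m|<2^m$ for all $m$. In particular $c_0=1$, and \eqref{step} gives
\[
\ev_m(c_m)^{-1}\ev_{m+1}(c_{m+1})\in V_m\hbox{ for all }m\geq0.
\]
Let $\tau=\tau_{e_1}(y_1)\cdots\tau_{e_n}(y_n)$. With $\epsilon_i=\epsilon(e_i)$ and $z'_i=\tau_{e_i}(y_i)^{\epsilon_i}$, we have $\tau={z'_1}^{\epsilon_1}\cdots{z'_n}^{\epsilon_n}$. Take $M$ so large that $n\leq R_M$ and that all the $z'_i$ belong to $L_{R_M}$. Then $\ev_M(c_M)=z_1^{\epsilon_1}\cdots z_n^{\epsilon_n}$, where $z_i\in L_{R_M}$ is the point chosen in $Q_M(z'_i)$. By the choice of $N_M$, we obtain $\ev_M(c_M)^{-1}\tau\in V_M$. Multiplying these relations yields
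\[
\tau\in V_0V_1\cdots V_M\subset V.
\]
Finally,
\[
[w]=\alpha(w\cdot x)\,\tau\,\alpha(x)^{-1}\in KVK^{-1}\subset O,
\]
the equality by Proposition~\ref{decode}, the membership because $x$ and $w\cdot x$ belong to $B$, and the inclusion by the choice of $K$ and $V$.
\end{proof}

\begin{thm}\label{embedding}
The fundamental group $\Pi$ of a countable graph of $\sigma$-compact locally compact groups has an embedding in the unitary group of a Hilbert space.
\end{thm}

\begin{proof}
It suffices to prove that the conclusion of Proposition~\ref{one-vector} holds for every neighborhood $O$ of $1$. Indeed, $\Pi$ is Hausdorff, and the direct sum over all $O$ of the representations so obtained is then an embedding.

By Theorem~\ref{hausdorff}, there is for each vertex $v$ a neighborhood $O_v$ of $1$ in $\Pi$ such that $O_v\cap G_v$ is relatively compact in $G_v$. By Guran's theorem \cite[Section~3.4]{AT}, a $\sigma$-compact Hausdorff group has an embedding in a product of second countable Hausdorff groups. This applies to $\Pi$. Projecting to a countable subproduct, we obtain a continuous homomorphism $p:\Pi\to M$ to a second countable Hausdorff group such that $O$ and all the $O_v$ contain inverse images of neighborhoods of $1$. Let $O'$ be a neighborhood of $1$ in $M$ with $p^{-1}(O')\subset O$.

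The normal subgroup $G_v\cap\ker p$ of $G_v$ is compact. The quotient $G'_v$ is locally compact and $\sigma$-compact. Its compact subsets are second countable because it has a continuous injection into $M$. So $G'_v$ is second countable. The map $G_v\to G'_v$ is closed, since its kernel is compact. Therefore the image $A'_e$ of $A_e$ in $G'_{o(e)}$ is closed, and it is isomorphic to $A_e/(A_e\cap\ker p)$ as a topological group. Since $\theta_e$ is a conjugation in $\Pi$, it takes $A_{\bar e}\cap\ker p$ onto $A_e\cap\ker p$, and it induces an isomorphism $A'_{\bar e}\to A'_e$.

We have obtained a graph of second countable locally compact groups. Let $\Pi'$ be its fundamental group. The map $p$ factors as a composite of continuous homomorphisms
\[
\Pi\stackrel{q}\longrightarrow\Pi'\stackrel{p'}\longrightarrow M.
\]
Let $\rho$ and $f$ be given by Proposition~\ref{one-vector} for $\Pi'$ and $p'^{-1}(O')$. Then $\rho q$ and $f$ have the required property for $O$.
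\end{proof}

\appendix

\section{The setting of pro-Lie groups}
\label{prolie}

Both counterexamples rely on the following observation. We write $[x,y]=xyx^{-1}y^{-1}$.

\begin{lem}\label{collapse}
Let $z$ be a central element of a topological group $\Pi$. Suppose that $z=[x_n,y_n]$ for all $n$, where the sequence $(x_n)$ converges to $1$. Suppose that for every neighborhood $O$ of $1$, there exists $g\in\Pi$ with $gy_ng^{-1}\in O$ for all $n$. Then $z$ belongs to every neighborhood of $1$.
\end{lem}

\begin{proof}
Let $O$ be a symmetric neighborhood of $1$ and choose $g$ accordingly. For large $n$, we have $gx_ng^{-1}\in O$. Thus $z=gzg^{-1}=[gx_ng^{-1},gy_ng^{-1}]\in O^4$.
\end{proof}

\begin{thm}\label{ce-prolie}
There exist two countable products $G$ and $H$ of connected Lie groups of dimension at most $3$, a common closed abelian subgroup $A$ and an element $z\neq1$ of $A$ which belongs to every neighborhood of $1$ in $G*_AH$.
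\end{thm}

\begin{proof}
Let $E=\R^2\rtimes\mathrm{SO}(2)$. Let $\mathrm{Heis}$ be the space $\R^3$ with the law
\[
(q,p,c)(q',p',c')=(q+q',p+p',c+c'+qp').
\]
Put
\[
A=\R\times\R^{\N},\qquad G=\R\times\prod_{k\geq0}E,\qquad H=\mathrm{Heis}\times\prod_{k\geq1}E.
\]
Let $a=(c;p_0,p_1,\dots)\in A$. Its image in $G$ has first coordinate $c$, and its coordinate of index $k$ is the translation by $(p_{2k},p_{2k+1})$. Its image in $H$ has first coordinate $(0,p_0,c)$, and its coordinate of index $k$ is the translation by $(p_{2k-1},p_{2k})$. These two maps are embeddings with closed images. The element $z=(1;0,0,\dots)$ is central in $G$ and in $H$, hence in $G*_AH$. In $\mathrm{Heis}$, we have $z=[x_n,y_n]$ with $x_n=(1/n,0,0)$ and $y_n=(0,n,0)$.

Let $\ell_j\subset A$ be the axis of the coordinate $p_j$. A quarter turn conjugates $\ell_j$ to $\ell_{j+1}$, in $G$ if $j$ is even and in $H$ if $j$ is odd. So all the $\ell_j$ are conjugate to $\ell_0$ in $G*_AH$. By definition of the product topology, every neighborhood of $1$ contains some $\ell_j$. Since $y_n\in\ell_0$ for all $n$, Lemma~\ref{collapse} applies.
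\end{proof}

The factors inject into the abstract amalgam \cite[Section~I.1.2]{Serre}, so $G*_AH$ is not Hausdorff. The groups $G$ and $H$ are connected, Polish and pro-Lie. They have embeddings in unitary groups, given by the sums of the regular representations of their factors. None of these properties can therefore replace local compactness in Theorem~\ref{hausdorff}.

\section{The setting of locally \texorpdfstring{$k_\omega$}{k-omega}-groups}
\label{kw}

A \textit{$k_\omega$-space} is a Hausdorff space which is the direct limit of an increasing sequence of compact subspaces. The product of two such direct limits is the direct limit of the products \cite[Section~4]{GGH}. A topological group is \textit{locally $k_\omega$} if it has an open subgroup which is a $k_\omega$-space. This class is introduced in \cite{GGH}. It contains the locally compact groups and the $k_\omega$-groups. The next theorem shows that it does not support a common generalization of Theorem~\ref{hausdorff} and of the theorem of Nickolas.

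\begin{thm}\label{ce-kw}
There exist a locally $k_\omega$-group $G$, a $k_\omega$-group $H$, a common closed subgroup $A$ and an element $z\neq1$ of $A$ which belongs to every neighborhood of $1$ in $G*_AH$.
\end{thm}

\begin{proof}
Let $Q$ be the group of bounded real sequences, topologized as the direct limit of the compact cubes $[-k,k]^{\N}$. Let $P$ be the group of finitely supported real sequences, topologized as the direct limit of the cubes $[-k,k]^k$. The group operations and the pairing $\langle q,p\rangle=\sum_jq_jp_j$ are continuous on products of cubes, hence continuous. So $H=Q\times P\times\R$ is a $k_\omega$-group for the law
\[
(q,p,c)(q',p',c')=(q+q',p+p',c+c'+\langle q,p'\rangle).
\]
It contains $A=P\times\R$ as a closed subgroup. Let $D$ be the multiplicative group of all sequences of positive real numbers, with the discrete topology. It acts on $P$ coordinatewise by continuous automorphisms. The group $G=(P\rtimes D)\times\R$ contains $A$ as an open subgroup, and so it is locally $k_\omega$.

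The element $z=(0,1)$ of $A$ is central in $G$ and in $H$. Let $\delta_n$ be the $n$-th basis sequence, $x_n=(\delta_n,0,0)$ and $y_n=(0,\delta_n,0)$. Then $z=[x_n,y_n]$. The sequence $(x_n)$ converges to $1$ because $(\delta_n)$ converges to $0$ in $[-1,1]^{\N}$. Let $O$ be a neighborhood of $1$ in $G*_AH$. For each $n$, there is a real number $d_n>0$ with $(0,d_n\delta_n,0)\in O$. The element $g=(d_n)_n$ of $D$ satisfies $gy_ng^{-1}\in O$ for all $n$. We conclude by Lemma~\ref{collapse}.
\end{proof}

\end{document}
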